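# THE LOWER ENVELOPE OF THE TIME TO THE MOST RECENT COMMON ANCESTOR IN A LARGE BRANCHING POPULATION

Claude

*Autonomous unpublished manuscript*

Evans and Ralph modeled the age $A_t$ of the most recent common ancestor of a population by means of a Poisson process of family birth times and lifetimes, and determined when $A$ returns to a fixed level. We determine, for every lifetime measure and every moving boundary $f$, whether $A_t\le f(t)$ at arbitrarily large times. The divergence of one explicit integral is always sufficient, and it is necessary when $f$ is monotone. For transient processes we find exactly when monotonicity can be dropped, and we show that in all other transient cases no integral test exists. An energy criterion covers every case. The explicit test holds for all boundaries when the population is a critical continuous state branching process with finite extinction time, conditioned on nonextinction. We also treat small times and compute the exact total variation distance to equilibrium.

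**1. Introduction.** In an asexual population, the age of the most recent common ancestor (MRCA) grows at unit rate while the oldest line of descent survives, and it drops when that line dies out. After a deep drop, everyone alive descends from a recent individual. This paper asks how deep the drops can be if they are to keep occurring.

Evans and Ralph [5] studied the MRCA age in a stable continuous state branching process conditioned on nonextinction. Such a population consists of an immortal lineage and of mortal families that split off from it. This led them to the following model. We omit their assumptions that the lifetime measure has infinite mass and a positive density.

DEFINITION 1.1. Let $\mu$ be a measure on $(0,\infty)$ with $\bar\mu(x):=\mu((x,\infty))<\infty$ for all $x>0$. Let $\Lambda$ be a Poisson point process on $\mathbb R_+\times(0,\infty)$ with intensity $ds\,\mu(dx)$. A point $(s,x)$ is a family born at time $s$ that dies at time $s+x$. The *MRCA age process* is
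$$A_t:=\sup\{t-s:(s,x)\in\Lambda,\ s<t<s+x\},\qquad \sup\varnothing:=0.$$

If $x>0$ and $\bar\mu(x)>0$, the law $\mathbb P^x$ of the process started from $x$ is obtained by starting $\Lambda$ at time $-x$ and adding a family born at $-x$, with lifetime distributed as $\mu$ conditioned on $(x,\infty)$. We write $\mathbb P=\mathbb P^0$. Put
$$u(x):=\exp\Big(-\int_1^x\bar\mu(z)\,dz\Big),\qquad U(y):=\int_y^\infty u(x)\,dx,$$
with $u(0):=u(0+)\le\infty$.

Theorem 1.1 of [5] shows that $A$ can return to zero if and only if $\int_0^1u<\infty$. It shows that $A_t\to\infty$ if $U(1)<\infty$, and that otherwise $A$ keeps returning to every positive level. When $\int_1^\infty\bar\mu<\infty$, it also bounds the distance to the stationary law. We replace the fixed levels by arbitrary functions of time, and the bound by an identity.

DEFINITION 1.2. A *boundary* is a Borel function $f:\mathbb R_+\to\mathbb R_+$ with $t-f(t)\to\infty$. Its *profile* is $\varphi(b):=h(b)-b\ge0$, where
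$$h(b):=\lim_{c\downarrow b}\ \sup\{t\ge0:t-f(t)\le c\}.$$
We write $L_f:=\{A_t\le f(t)\text{ for arbitrarily large }t\}$.

The function $h$ is finite, nondecreasing and right-continuous. Nothing is lost by requiring $t-f(t)\to\infty$: otherwise $L_f$ is almost sure, because $t-A_t\to\infty$. Define
$$k(b,y):=\frac{u(y+b)}{\int_y^{y+b}u(x)\,dx},\qquad I(f):=\int_1^\infty k(b,\varphi(b))\,db.$$
If $t-f(t)$ is continuous and strictly increasing for large $t$, then $I(f)$ converges together with
$$\int^\infty\frac{u(t)}{\int_{f(t)}^tu(x)\,dx}\;d\big(t-f(t)\big).\tag{1.1}$$

Say that $\mu$ *admits an integral test* if there is a Borel function $\Theta:(0,\infty)\times\mathbb R_+\to[0,\infty]$ such that, for every boundary $f$,
$$\mathbb P(L_f)=0\iff\int_S^\infty\Theta(b,\varphi(b))\,db<\infty\ \text{ for some }S.$$
Finally, when $U(1)<\infty$, put $R(y):=\bar\mu(y)U(y)/u(y)$.

THEOREM 1.1. *Let $\mu$ be any lifetime measure and $f$ any boundary.*

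(a) *If $I(f)=\infty$, then $\mathbb P(L_f)=1$.*

(b) *If $I(f)<\infty$ and $f$ is monotone, then $\mathbb P(L_f)=0$.*

(c) *Suppose that $U(1)<\infty$. The following are equivalent:*

- (i) $\limsup_{y\to\infty}R(y)<\infty$;
- (ii) *part* (b) *holds for all boundaries, monotone or not;*
- (iii) *$\mu$ admits an integral test.*

(d) *Put*
$$K(a,b):=\exp\Big(\int_0^{a\wedge b}\bar\mu\big(h(a\vee b)-s\big)\,ds\Big),\qquad\mathcal E(\rho):=\iint K(a,b)\,\rho(da)\,\rho(db).$$
*If there is $C<\infty$ such that every half-line $[S,\infty)$ carries a compactly supported probability measure $\rho$ with $\mathcal E(\rho)\le C$, then $\mathbb P(L_f)=1$. Otherwise $\mathbb P(L_f)=0$.*

(e) *Suppose that $h(0)=0$, and let $L_f^0:=\{A_t\le f(t)$ for arbitrarily small $t>0\}$. If $\int_0^1k(b,\varphi(b))\,db=\infty$, then $\mathbb P(L^0_f)=1$. If this integral is finite, then $\mathbb P(L_f^0)=0$, provided either that $f$ is nondecreasing or that $U(1)<\infty$ and $\sup_{y>0}R(y)<\infty$.*

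(f) *Suppose that $\int_1^\infty\bar\mu<\infty$, and let $\pi([0,y])=\exp(-\int_y^\infty\bar\mu)$ be the stationary law. For $t>0$ put $r:=\bar\mu(x+t)/\bar\mu(x)$, with $r:=0$ if $x=0$. Then*
$$d_{\mathrm{TV}}(\mathbb P^x\{A_t\in\cdot\},\pi)=\max\big\{r,\ 1-\pi([0,x+t])\big\}.$$

Parts (a) to (d) also hold under $\mathbb P^x$, since the families born before time $0$ all die in finite time. For constant boundaries, $k(b,y)=\partial_b\log\int_y^{y+b}u$, and the theorem reduces to the integral criteria of [5] recalled above. The upper bound of [5] for the distance in (f) is $1-(1-r)\pi([0,x+t])$.

The condition in (c) holds throughout the class of populations that motivated the model. Let
$$\Psi(q)=cq^2+\int_0^\infty(e^{-qz}-1+qz)\,\Pi(dz)$$
be a critical branching mechanism with $\int_1^\infty dq/\Psi(q)<\infty$. Define $v(t)$ by $\int_{v(t)}^\infty dq/\Psi(q)=t$, with $v(0):=\infty$. The branching process conditioned on nonextinction has immigration mechanism $\Psi'$ [11], and so its families have lifetime tail $\bar\mu(t)=\Psi'(v(t))$ (see [2] and [7], Section 4). The stable case of [5] is $\Psi(q)=q^{1+\beta}/\beta$ with $0<\beta\le1$.

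COROLLARY 1.1. *Suppose that $\bar\mu(t)=\Psi'(v(t))$.*

(a) *For every boundary $f$, the probability $\mathbb P(L_f)$ is $1$ or $0$ according as*
$$\int_1^\infty\frac{\Psi(v(h(b)))}{v(\varphi(b))-v(h(b))}\,db$$
*diverges or converges. If $h(0)=0$, the same holds for $L_f^0$ and the integral over $(0,1)$.*

(b) *In the stable case the integrand may be replaced by $b^{-1}\min\{1,\varphi(b)/b\}^{1/\beta}$. In particular, almost surely,*
$$\liminf_{t\to\infty}\frac{(\log t)^\gamma A_t}{t}=\begin{cases}0,&0<\gamma\le\beta,\\ \infty,&\gamma>\beta.\end{cases}$$

We prove Theorem 1.1 in Section 2, except for the implication (iii)$\Rightarrow$(i), which occupies Section 3. The corollary is proved in Section 4, and Section 5 contains examples. For recurrent processes and nonmonotone boundaries, our necessary and sufficient condition is the energy criterion (d). We do not classify the recurrent lifetime measures that admit an integral test.

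We close with the relation to earlier work. First, the case $f=0$ is the covering problem solved by Shepp [12]; see also [6]. The closest work after [5] is that of Foucart and Yuan [8], who study the dual process, called extremal shot noise, for arbitrary $\mu$. They obtain the recurrence and accessibility criteria, Laplace transforms of passage times below fixed levels, and an upper bound on the distance to equilibrium. Bi [2] extends the transition probabilities of [5] to stationary branching processes with immigration, and Zerner [13] treats recurrence for discrete time analogues. These results do not address moving boundaries.

Second, tests for lower envelopes go back to Dvoretzky and Erdős [4]. Chaumont and Pardo [3] give such tests for positive self-similar Markov processes and monotone boundaries. The stable MRCA process is self-similar, and we claim no novelty for the monotone case of Corollary 1.1(b). Theorem 1.1 assumes no scaling or regular variation. If $\bar\mu$ equals a constant $\ell$ on $[y,y+b]$, then $k(b,y)=\ell/(e^{b\ell}-1)$, which resembles the summand in the Robbins–Siegmund criterion for maxima of i.i.d. variables, proved in general form by Klass [10].

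Last, part (d) and Lemma 2.1 adapt the capacity method of Kahane [9] and of Benjamini, Pemantle and Peres [1]. The main new steps are Lemma 2.2, which bounds the energy of an explicit measure uniformly in $\mu$ and $f$, and the construction in Section 3.

**2. Proof of Theorem 1.1.** We work on a complete probability space and index by birth times. Let
$$M_b:=b\vee\sup\{s+x:(s,x)\in\Lambda,\ s<b\}$$
be the time by which all families born before $b$ are dead. Up to its values at jump times, $M_b-b$ is the process of [8]. Almost surely $M$ is finite, nondecreasing and left-continuous. For $t\ge b$ and $y\ge0$,
$$A_t\le t-b\iff M_b\le t,\qquad\qquad\mathbb P\{M_b\le b+y\}=\frac{u(b+y)}{u(y)}\quad(b>0).\tag{2.1}$$
In particular,
$$A_t\le f(t)\ \text{ and }\ b=t-f(t)>0\quad\Longrightarrow\quad M_b\le h(b).\tag{2.2}$$
Deleting the families born before a fixed time does not affect $L_f$. Hence $\mathbb P(L_f)\in\{0,1\}$ by Kolmogorov's zero–one law.

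The function $k$ is continuous on $(0,\infty)\times\mathbb R_+$ and nonincreasing in $b$. The formula
$$\frac1{k(b,y)}=\int_0^b\exp\Big(\int_0^a\bar\mu(y+b-s)\,ds\Big)da$$
shows that it is nondecreasing in $y$ and that $k(b,y)\le1/b$. It also shows that
$$Z(b):=\frac1{k(b,\varphi(b))}=\int_0^bK(a,b)\,da\ \ge\ b.$$
For $0<S<T$, we write
$$p_\varphi(S,T):=\mathbb P\{M_b\le b+\varphi(b)\text{ for some }b\in[S,T]\}.$$

(a) We begin with a second moment bound.

LEMMA 2.1. *If $\rho$ is a probability measure on $[S,T]$, then*
$$\mathbb P\{A_t\le f(t)\text{ for some }t\in[S,h(2T)]\}\ge1/\mathcal E(\rho).$$

PROOF. Call the event in the statement $B$, and fix $\varepsilon>0$. Put $H(b):=h(b)$ if $\varphi(b)>0$, and $H(b):=b+\varepsilon$ otherwise. Let $E_b:=\{M_{b+}<H(b)\}$. For fixed $b$, this event agrees almost surely with $\{M_b\le H(b)\}$, which has positive probability and says that $\Lambda$ avoids $\{(s,x):s<b,\ s+x>H(b)\}$. Computing the intensity of the intersection of two such regions gives, for $a\le b$,
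$$\frac{\mathbb P(E_a\cap E_b)}{\mathbb P(E_a)\mathbb P(E_b)}=\exp\Big(\int_0^a\bar\mu\big((H(a)\vee H(b))-s\big)\,ds\Big)\le K(a,b).$$
Thus $Y:=\int\mathbf 1_{E_b}\,\mathbb P(E_b)^{-1}\rho(db)$ has mean $1$ and second moment at most $\mathcal E(\rho)$. It follows that $\mathbb P\{Y>0\}\ge1/\mathcal E(\rho)$.

Suppose that $E_b$ occurs for some $b\in[S,T]$ with $\varphi(b)>0$. Choose $c\in(b,2T)$ with $M_c<h(b)$. By the definition of $h$, there is $t\in(M_c,h(c)]$ with $t-f(t)\le c$. Then $A_t\le t-c\le f(t)$, so $B$ occurs. Therefore
$$\{Y>0\}\subseteq B\cup\Big\{\inf_{S\le b\le T}(M_b-b)<\varepsilon\Big\}.$$
Let $\varepsilon\downarrow0$. Since $M$ is lower semicontinuous, the infimum is attained. If it is zero, then $A_b=0$ for some $b\in[S,T]$, and again $B$ occurs. □

The next inequality is a Schur test whose weights come from the log-convexity of $u$.

LEMMA 2.2. *For every Borel function $\xi\ge0$ on $(0,\infty)$,*
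$$\iint\big(K(a,b)-1\big)\,\xi(a)\xi(b)\,da\,db\le7\int Z(b)\,\xi(b)^2\,db.$$

PROOF. Because $\bar\mu$ is nonincreasing, $a\mapsto\log K(a,b)$ is convex on $[0,b]$, and it vanishes at $0$. Because $h$ is nondecreasing, $b\mapsto K(a,b)$ is nonincreasing on $[a,\infty)$. For $0<a<b$, put
$$W(a,b):=K\Big(\frac{a+b}2,\,b\Big),\qquad V(a,b):=\begin{cases}K\big(\frac{3a-b}2,\,a\big),&b\le3a,\\[2pt]16a^2/(a+b)^2,&b>3a.\end{cases}$$
We claim that $K-1\le\sqrt{VW}$.

If $b\le3a$, then $a$ is the midpoint of $(3a-b)/2$ and $(a+b)/2$. Hence
$$K(a,b)^2\le K\Big(\frac{3a-b}2,\,b\Big)W(a,b)\le V(a,b)W(a,b).$$
If $b>3a$, put $\eta:=4a/(a+b)=\sqrt V<1$. Convexity on $[0,(a+b)/2]$ gives $K(a,b)\le(\sqrt W)^{\eta}$, and Bernoulli's inequality gives $(\sqrt W)^\eta-1\le\eta\sqrt W$. This proves the claim.

Next,
$$\int_a^\infty V(a,b)\,db=2Z(a)+4a\le6Z(a),\qquad\int_0^bW(a,b)\,da\le2Z(b).$$
By the Cauchy–Schwarz inequality, the integral in the lemma restricted to $\{a<b\}$ is at most
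$$\Big(\iint_{a<b}V(a,b)\xi(a)^2\,da\,db\Big)^{1/2}\Big(\iint_{a<b}W(a,b)\xi(b)^2\,da\,db\Big)^{1/2}\le\sqrt{12}\int Z\xi^2.$$
The kernel is symmetric and $2\sqrt{12}<7$. □

Put $J:=\int_S^Tk(b,\varphi(b))\,db\le\log(T/S)$, and suppose that $J>0$. Lemma 2.2 with $\xi=\mathbf 1_{[S,T]}/Z$ shows that the probability measure with density $\xi/J$ has energy at most $1+7/J$. By Lemma 2.1,
$$\mathbb P\{A_t\le f(t)\text{ for some }t\in[S,h(2T)]\}\ge\frac J{J+7}.\tag{2.3}$$
If $I(f)=\infty$, let $T\to\infty$ and then $S\to\infty$ to obtain part (a).

(b) The bound in the other direction comes from a last exit decomposition.

LEMMA 2.3. *If $\varphi$ is nondecreasing, then $p_\varphi(S,T)\le3\int_S^{3T}k(b,\varphi(b))\,db$.*

PROOF. Let $\delta:=T/m$, where $m$ is an integer so large that $\delta<S/2$. For $y>0$, put
$$E_j(y):=\{M_{j\delta}\le j\delta+y\},\qquad w_j:=\mathbb P(E_j(y))=\frac{u(y+j\delta)}{u(y)},\qquad\sigma_n:=\sum_{j=0}^nw_j.$$
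On $E_j(y)$, the families born before $j\delta$ cannot prevent any later $E_i(y)$. The indices at which these events occur therefore form a renewal process started at $0$. Since $u$ is nonincreasing, $w_j/\sigma_j\le\delta\,k(j\delta,y)$ for $j\ge1$, and $\sigma_{3m}\le3\sigma_m$.

Let $q_n$ be the probability of no renewal in $\{1,\dots,n\}$. Decomposing at the last renewal up to $n$ gives $1=\sum_{j=0}^nw_jq_{n-j}\ge q_n\sigma_n$. Hence
$$\mathbb P\{E_j(y)\text{ occurs, but no }E_i(y)\text{ with }j<i\le2j\}=w_jq_j\le\delta\,k(j\delta,y).\tag{2.4}$$
Decomposing at the first renewal after $m$ gives
$$\mathbb P\Big(\bigcup_{m<j\le2m}E_j(y)\Big)\le\frac1{\sigma_m}\sum_{m<j\le3m}w_j\le3\delta\sum_{m<j\le3m}k(j\delta,y).\tag{2.5}$$

Now let $y_j:=\varphi((j+1)\delta)+\delta$, a nondecreasing sequence. If $M_b\le b+\varphi(b)$ for some $b\in[S,T]$, then $E_j(y_j)$ occurs for $j=\lfloor b/\delta\rfloor$. Take the largest $j\le m$ for which $E_j(y_j)$ occurs. Either the event in (2.5) occurs with $y=y_m$, or the event in (2.4) occurs with this $j$ and $y=y_j$. Consequently
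$$p_\varphi(S,T)\le3\delta\sum_{j=\lfloor S/\delta\rfloor}^{3m}k(j\delta,y_j).$$
The summands are at most $2/S$, and $\varphi$ is continuous almost everywhere. The lemma follows by bounded convergence as $m\to\infty$. □

Suppose that $f$ is nondecreasing. Then $t-f(t)\le b$ implies $(t+c)-f(t+c)\le b+c$ for $c\ge0$, so $\varphi$ is nondecreasing. By (2.2) and Lemma 2.3,
$$\mathbb P(L_f)\le3\int_S^\infty k(b,\varphi(b))\,db,$$
and the right side tends to $0$ as $S\to\infty$.

If $f$ is nonincreasing, then in the same way so is $\varphi$. Lemma 2.3, applied to the constant profile $\varphi(T)$, gives
$$p_\varphi(T,2T)\le15\,T\,k(T,\varphi(T))\le30\int_{T/2}^Tk(b,\varphi(b))\,db.$$
Sum over $T=2^n$ and apply (2.2) and the Borel–Cantelli lemma.

(c) By part (a), (ii) implies (iii) with $\Theta=k$. Proposition 3.1 below shows that (iii) implies (i). For the remaining implication we count exits from the region under the boundary.

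LEMMA 2.4. *Suppose that $U(1)<\infty$ and that $R(y)\le C$ for all $y\ge y_0>0$. If $\varphi\ge y_0$ and $h(b)=b+\varphi(b)$ is nondecreasing, then*
$$p_\varphi(S,T)\le T\,k(T,\varphi(T))+C\int_S^Tk(b,\varphi(b))\,db.$$

PROOF. Call a family $(s,x)$ *long* if $x>\varphi(s)$. Only finitely many long families are born before $T$. Suppose that $M_b\le h(b)$ for some $b\in[S,T]$. If no long family is born in $[b,T)$, then $M_T\le h(T)$. By (2.1), this has probability
$$u(h(T))/u(\varphi(T))\le T\,k(T,\varphi(T)).$$
Otherwise, the first long family $(s,x)$ born in $[b,T)$ satisfies $M_s\le h(s)$. By the Mecke formula, the expected number of long families born in $[S,T)$ with this property is
$$\int_S^T\bar\mu(\varphi(s))\frac{u(h(s))}{u(\varphi(s))}\,ds\le C\int_S^T\frac{u(h(s))}{U(\varphi(s))}\,ds\le C\int_S^Tk(s,\varphi(s))\,ds.\qquad\square$$

Assume (i) and $I(f)<\infty$, and choose $C$ and $y_0$ as in the lemma. Since $U(1)<\infty$, we have $\int_1^\infty k(b,y_0)\,db<\infty$. We may thus replace $\varphi$ by $\varphi\vee y_0$ and keep the integral finite. Finiteness forces $\liminf_{T\to\infty}Tk(T,\varphi(T))=0$. Lemma 2.4 and (2.2) now give $\mathbb P(L_f)\le C\int_S^\infty k(b,\varphi(b))\,db$ for every $S$, which proves (ii).

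(d) If the measures $\rho$ exist, Lemma 2.1 gives $\mathbb P(L_f)\ge1/C$, and so $\mathbb P(L_f)=1$.

Conversely, suppose that $\mathbb P(L_f)=1$ and fix $S>0$. By (2.2), $p_\varphi(S,T)\ge1/2$ for some $T$. For $\delta>0$, let $K_\delta$ be the kernel $K$ with $h$ replaced by $h(\cdot+\delta)$. For the points $b_j:=S+j\delta$ of $[S,T]$, put $H_j:=h(b_j+\delta)$. Let $\nu_j$ be the probability that $j$ is the first index with $M_{b_j}\le H_j$. Then $p:=\sum_j\nu_j\ge p_\varphi(S,T)\ge1/2$. Decomposing at the first such index gives
$$\frac{u(H_j)}{u(H_j-b_j)}=\sum_{i\le j}\nu_i\,\frac{u(H_j-b_i)}{u(H_j-b_j)},\qquad\text{that is,}\qquad\sum_{i\le j}\nu_iK_\delta(b_i,b_j)=1.$$
The probability measure $\rho_\delta$ with mass $\nu_j/p$ at $b_j$ therefore has $K_\delta$-energy at most $2/p\le4$.

Let $\rho$ be a weak limit point of $\rho_\delta$ as $\delta\downarrow0$. For fixed $\eta>0$, we have $K_\eta\le K_\delta$ whenever $\delta\le\eta$. Moreover, $K_\eta$ is lower semicontinuous because $h$ is upper semicontinuous. Hence $\rho$ has $K_\eta$-energy at most $4$. Finally, $K_\eta\uparrow K$ as $\eta\downarrow0$, so $\mathcal E(\rho)\le4$.

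(e) If the integral diverges, let $S\downarrow0$ in (2.3). Almost surely, $A_t\le f(t)$ for some $t\in(0,h(2T)]$, and $h(2T)\to0$ as $T\downarrow0$.

Suppose that the integral converges. Since $h(0)=0$, we have $0<t-f(t)\le t$ for all $t>0$. By (2.2), $\mathbb P(L_f^0)\le\lim_{S\downarrow0}p_\varphi(S,T)$ for every $T>0$. If $f$ is nondecreasing, Lemma 2.3 bounds this by $3\int_0^{3T}k(b,\varphi(b))\,db$, which tends to $0$ with $T$. If instead $R\le C$ everywhere, apply Lemma 2.4 to $\varphi\vee\varepsilon$, and let $\varepsilon\downarrow0$ and then $S\downarrow0$. This gives
$$\mathbb P(L_f^0)\le T\,k(T,\varphi(T))+C\int_0^Tk(b,\varphi(b))\,db,$$
and the right side has lower limit $0$ as $T\downarrow0$.

(f) The family born at $-x$ is alive at time $t$ with probability $r$. Independently, for $0\le y<x+t$, no other family of age greater than $y$ is alive at time $t$ with probability
$$\exp\Big(-\int_y^{x+t}\bar\mu\Big)=\frac{\pi([0,y])}{\pi([0,x+t])}.$$
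So the law of $A_t$ is $r\,\delta_{x+t}+(1-r)\,\pi(\,\cdot\mid[0,x+t])$. This includes an atom at zero when $\int_0^1\bar\mu<\infty$. As $\pi$ has no atom at $x+t$, the minimum of this law and $\pi$ has total mass $\min\{1-r,\pi([0,x+t])\}$. The total variation distance is one minus that mass.

**3. Nonexistence of integral tests.** We build two random profiles that have the same distribution at each fixed $b$. One is piecewise flat and the other is toothed. An integral test cannot tell them apart, but the process keeps meeting only the second.

PROPOSITION 3.1. *If $U(1)<\infty$ and $\limsup_{y\to\infty}R(y)=\infty$, then $\mu$ admits no integral test.*

PROOF. Let $\varphi\ge0$ be right-continuous with $b+\varphi(b)$ nondecreasing. Then $\varphi$ is the profile of the boundary
$$f(t):=t-\inf\{b\ge0:b+\varphi(b)\ge t\}.$$
By (2.1) and (2.2), $L_f$ is the event that $M_b\le b+\varphi(b)$ for arbitrarily large $b$. On this event we say that $\varphi$ is *met*. The zero profile is almost surely not met, by Theorem 1.1(b).

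The function
$$D(y):=\frac{U(y)}{u(y)}=\int_0^\infty\exp\Big(-\int_y^{y+s}\bar\mu\Big)ds$$
is nondecreasing, and $(\log U)'=-1/D$. It follows that $U(y+s)/U(y)$ is nondecreasing in $y$ and that
$$U(z+D(y))\ge e^{-1}U(z),\qquad z\ge y.\tag{3.1}$$

*The blocks.* For each $i\ge3$ we choose a level $y=y_i\ge1$. Dropping the index $i$, write $\ell=\bar\mu(y)$, $D=D(y)$ and $R=\ell D$. Define $T$ by $U(y+T)=U(y)/i$. By (3.1), $T>D$, and there is an integer $n\ge1$ with
$$\int_{y+T+D}^{y+T+(n+1)D}u\ \ge\ \frac{U(y)}{3i}.\tag{3.2}$$
Put $T':=T+nD$, $c_{i+1}:=T'+y$ and $c_3:=0$. Since $T>D\ge R/\bar\mu(1)$, we can choose the $y_i$ successively, with $R>1$ so large that
$$\frac{\log R}{R-1}\le\frac1i,\qquad T_i>c_i,\qquad\mathbb P\{M_{c_i}>T_i\}\le2^{-i}.\tag{3.3}$$

For $\theta\in[0,D)$, define a *flat piece* and a *toothed piece* on $[T,T']$ by
$$\varphi^\flat_{i,\theta}(b):=(y-\theta)_+,\qquad\varphi^\sharp_{i,\theta}(b):=\big(y-[\theta+b-T]_D\big)_+,$$
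where $[\,\cdot\,]_D\in[0,D)$ is the residue modulo $D$. The two pieces agree at $T'$. Extend both by $(y-\theta-(b-T'))_+$ for $b>T'$, and by $0$ for $b<T$. They vanish outside $[T_i,c_{i+1})$, and any sum of pieces with distinct indices $i$ is a profile. If $\theta$ is uniform on $[0,D)$, then $\varphi^\flat_{i,\theta}(b)$ and $\varphi^\sharp_{i,\theta}(b)$ have the same law for each $b$.

*Flat pieces are rarely reached.* Let $q_i(\theta)$ be the probability that $M_b\le b+\varphi^\flat_{i,\theta}(b)$ at some $b$ where this piece is positive. It is zero unless $z:=y-\theta>0$. In that case the event implies $M_b\le b+z$ for some $b\in[T,T']$. Since $U(z+T)/U(z)\le1/i\le1/3$, Lemma 2.3 gives
$$q_i(\theta)\le3\int_T^\infty k(b,z)\,db\le\frac{3U(z+T)}{U(z)-U(z+T)}\le\frac{5U(z+T)}{U(z)}\le\frac5i.\tag{3.4}$$
By (3.1), $U(z+T)\le U(y+T-D)\le eU(y)/i$. Also $u(y-w)\ge u(y)e^{\ell w}$ for $0\le w<y$, and so
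$$U(z)\ge U(y)\Big(1+\frac{e^{\ell\theta}-1}R\Big).$$
Substituting these two bounds in (3.4) and putting $w=\ell\theta$, we find
$$\frac1D\int_0^Dq_i(\theta)\,d\theta\le\frac{5e}i\int_0^\infty\frac{dw}{R-1+e^w}=\frac{5e}i\cdot\frac{\log R}{R-1}\le\frac{5e}{i^2}.\tag{3.5}$$
By the Borel–Cantelli lemma, a sum of flat pieces with $\sum_iq_i(\theta_i)<\infty$ is almost surely not met.

*Toothed profiles are met.* Fix any sequence $(\theta_i)$. The $i$th toothed piece equals $y$ at the points $b_j:=T+jD-\theta_i$, $1\le j\le n$. Let $B_i$ be the event that $M_{b_j}\le b_j+y$ for some $j$. By (3.2), the expected number of such $j$ is
$$\sum_{j=1}^n\frac{u(y+b_j)}{u(y)}\ge\frac1{Du(y)}\cdot\frac{U(y)}{3i}=\frac1{3i}.$$
Given the first such $j$, their expected number is at most $\sum_{l\ge0}u(y+lD)/u(y)\le2$. Hence $\mathbb P(B_i)\ge1/(6i)$.

Define $B_i'$ in the same way as $B_i$, but using only the families born in $[c_i,c_{i+1})$. The events $B_i'\supseteq B_i$ are independent, so infinitely many of them occur almost surely. Moreover $B_i'\cap\{M_{c_i}\le T_i\}\subseteq B_i$. By (3.3), infinitely many $B_i$ occur. Thus $\sum_i\varphi^\sharp_{i,\theta_i}$ is almost surely met.

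*The contradiction.* Suppose that $\Theta$ is an integral test. Then $\Theta(b,0)$ is integrable near infinity. Put
$$\Phi^\flat_i(\theta):=\int_{T_i}^{c_{i+1}}\Theta\big(b,\varphi^\flat_{i,\theta}(b)\big)\,db,$$
and define $\Phi_i^\sharp$ likewise. There is $i_0$ such that $\sup_\theta\Phi_i^\flat(\theta)\le1$ for all $i\ge i_0$. Otherwise we could select flat pieces with $\Phi_i^\flat(\theta_i)>1$ along an infinite set of indices with $\sum1/i<\infty$. By (3.4) their sum would not be met, although its test integral diverges.

Now take the $\theta_i$ independent, uniform and independent of $\Lambda$. By (3.5), $\sum_iq_i(\theta_i)<\infty$ almost surely, so the test gives $\sum_{i\ge i_0}\Phi_i^\flat(\theta_i)<\infty$ almost surely. The terms are independent and lie in $[0,1]$, so their expectations are summable by the three series theorem. By Fubini's theorem, $\mathbb E\,\Phi_i^\sharp(\theta_i)=\mathbb E\,\Phi_i^\flat(\theta_i)$. Hence, for some sequence $(\theta_i)$, the test integral of $\sum_i\varphi^\sharp_{i,\theta_i}$ converges near infinity. This profile is almost surely met, which is a contradiction. □

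**4. The MRCA process of a conditioned branching process.** In this section $\bar\mu(t)=\Psi'(v(t))$.

LEMMA 4.1. *We have $u(t)=\Psi(v(t))/\Psi(v(1))$ and $U(t)=v(t)/\Psi(v(1))$. Moreover, $R(t)\le2$ for all $t>0$.*

PROOF. Since $v'=-\Psi(v)$, the logarithmic derivative of $\Psi(v(t))$ is $-\bar\mu(t)$. This gives the formula for $u$. The formula for $U$ follows because $v(t)\to0$ as $t\to\infty$. The function $\Psi'$ is concave and vanishes at $0$, so $\Psi(q)\ge q\Psi'(q)/2$. Thus $R=v\Psi'(v)/\Psi(v)\le2$. □

PROOF OF COROLLARY 1.1. By Lemma 4.1,
$$k(b,y)=\frac{\Psi(v(y+b))}{v(y)-v(y+b)}.$$
Part (a) follows from parts (a), (c) and (e) of Theorem 1.1.

In the stable case $v(t)=t^{-1/\beta}$, so $k(b,y)=b^{-1}k(1,y/b)$. The function $w\mapsto k(1,w)$ is continuous and positive on $(0,\infty)$. It is asymptotic to $w^{1/\beta}/\beta$ at zero and tends to $1$ at infinity. It is therefore comparable to $\min\{1,w\}^{1/\beta}$. For a boundary equal to $Ct/(\log t)^\gamma$ for large $t$, we have $\varphi(b)\sim Cb/(\log b)^\gamma$. The integral then diverges exactly when $\gamma\le\beta$, whatever the value of $C>0$. □

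**5. Further examples.**

REMARK 5.1. Let $\bar\mu(x)=x^{-\gamma}$ with $0<\gamma<1$. Take a nondecreasing boundary with $t-f(t)=b(t):=\theta t^\gamma\log\log t$ for large $t$, where $\theta>0$. Uniformly for $0\le s\le b(t)$, we have $\int_{t-s}^t\bar\mu=st^{-\gamma}+o(1)$. The integrand in (1.1) is thus asymptotic to $t^{-\gamma}(\log t)^{-\theta}$, and (1.1) converges together with
$$\int^\infty\frac{\log\log t}{t(\log t)^\theta}\,dt.$$
This gives a law of the iterated logarithm for the birth time of the MRCA:
$$\limsup_{t\to\infty}\frac{t-A_t}{t^\gamma\log\log t}=1\qquad\text{almost surely}.$$

REMARK 5.2. If $\bar\mu(x)=\alpha/x$ for large $x$, with $\alpha>1$, then $R(y)=\alpha/(\alpha-1)$ for large $y$, and $I(f)$ decides every boundary. If $\bar\mu(x)=1/x+2/(x\log x)$ for large $x$, the process is still transient, but $R(y)\sim\log y$. Then $I(f)$ decides every monotone boundary, and no integral test decides all boundaries.

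REMARK 5.3. Monotonicity cannot be omitted from Theorem 1.1(b) for recurrent processes either. Let $\bar\mu(x)=x^{-2}$, and let $f$ equal $1$ at the times $2^n$, $n\ge1$, and $0$ elsewhere. Then $\mathbb P\{A_{2^n}\le1\}\ge e^{-1}$, so $\mathbb P(L_f)=1$. However, $k(b,0)=0$, the profile vanishes outside $\bigcup_n[2^n-1,2^n)$, and $k(b,y)\le1/b$. Hence $I(f)<\infty$.
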